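\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\fa{{\mathfrak a}}
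\def\ff{{\mathfrak f}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\fu{{\mathfrak u}}
\def\aff{{\mathrm{aff}}}

\title[Automorphism groups of horospherical varieties]{Automorphism groups of horospherical varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a structure theorem and a reductivity criterion for the connected automorphism group of a normal complete horospherical variety of any complexity. The variety need not be smooth or toroidal, and need not have an open orbit. We deduce that, on any normal complete variety, the maximal connected reductive groups acting horospherically are all conjugate. As an application, we compute the full automorphism group of every complete horospherical variety with an open orbit, and we decide when two such varieties are abstractly isomorphic.
\end{abstract}

\maketitle

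\section{Introduction}

Given a complete complex variety $X$, one would like to compute $\Aut(X)$, and in particular to know whether its identity component $\Aut^0(X)$ is reductive. For Fano manifolds, reductivity is necessary for a K\"ahler--Einstein metric to exist (\cite{Matsushima}). The model answer is the one for toric varieties (\cite{Demazure,Cox}), where the fan gives the Lie algebra, the Levi decomposition and the group of connected components.

Barban, Hwang and Kwon \cite{BHK} extended the first two parts of this answer to smooth complete toroidal horospherical varieties with an open orbit. These are the bundles $G\times^PF$ over a flag variety with smooth complete toric fiber $F$. They show that the Demazure roots of $F$ which survive on the total space are the dominant ones, and derive a dimension formula and a reductivity criterion. Other cases with an open orbit were treated earlier. Pasquier \cite{Pasquier} computed $\Aut(X)$ for smooth projective horospherical varieties of Picard number one, and Pezzini \cite{Pezzini} described Levi subgroups for smooth complete toroidal spherical varieties. Avdeev and Zhgoon \cite{AZ} classified the standard root subgroups on horospherical varieties, and found $\Lie(\Aut^0(X))$ when $G$ has semisimple rank one. In the absence of an open orbit, the roots of $\Aut^0(X)$ are known for rational varieties with a torus action of complexity one (\cite{AHHL}).

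Here a normal variety with an action of a connected reductive group $G$ is called \emph{horospherical} if the stabilizer of a general point contains a maximal unipotent subgroup of $G$. Its \emph{complexity}, the codimension of a general orbit, is arbitrary. We treat all complete varieties of this kind.

Such a variety has an equivariant rational map $\Phi\colon X\dashrightarrow G/P$. The group $P$ acts on the fiber $Z$ through a torus $S$, with character lattice $M$. Let $F$ be the normalization of the closure of $Z$. In general $\Phi$ is not a morphism, and $\Aut^0(X)$ does not permute its fibers. The vector fields responsible for this have non-dominant weights $m$ of a very special form. We call them \emph{admissible}: they satisfy $\langle m,\alpha^\vee\rangle=-1$ for a suitable simple root $\alpha$, and become dominant after adding a root $\beta_\alpha$ read from the Dynkin diagram (Definition~\ref{def:admissible}). Writing weight spaces with subscripts, put
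\begin{equation}\label{eq:W}
\begin{aligned}
W_m&=\Lie(\Aut^0(F))_m, &\lambda(m)&=m &&\text{if $m$ is dominant},\\
W_m&=\cO(Z)_m, &\lambda(m)&=m+\beta_\alpha &&\text{if $m$ is admissible},
\end{aligned}
\end{equation}
and $W_m=0$ otherwise. Let $S_0\subset S$ be the subtorus generated by the images of the coroots, and let $M_0\subset M$ consist of the characters trivial on $S_0$. For $m\notin M_0$ there is a pairing
\[ b_m\colon W_m\times W_{-m}\longrightarrow \cO(Z)_0=\C, \]
given by applying a vector field to a function, or by multiplying two functions. Let $W_m^u\subset W_m$ be its kernel, and let $C$ be the connected centralizer of $S_0$ in $\Aut^0(F)$.

\begin{theorem}[Theorems \ref{thm:Lie} and \ref{thm:radical}]\label{main1}
Let $X$ be a complete horospherical $G$-variety of any complexity, and let $V(\lambda)$ denote the simple $G$-module of highest weight $\lambda$.
\begin{enumerate}
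\item As $G$-modules,
\[ \Lie(\Aut^0(X))\simeq\Lie(\Aut^0(G/P))\oplus\bigoplus_{m\in M}V(\lambda(m))\otimes W_m. \]
\item The unipotent radical is given by
\[ \Lie(R^u(\Aut^0(X)))=\Lie(R^u(C))\oplus\bigoplus_{m\notin M_0}V(\lambda(m))\otimes W^u_m. \]
\item $\Aut^0(X)$ is reductive if and only if $C$ is reductive and all the pairings $b_m$ are perfect.
\end{enumerate}
\end{theorem}

As in \cite{BHK}, the answer is expressed through the automorphisms of the fiber. In this generality that cannot be avoided, since $F$ may be any normal complete variety with a torus action. The answer takes Demazure's form as soon as the field $K=\C(X)^G$ is preserved. In Definition~\ref{def:roots} we introduce a set of roots $\cR=\cS\sqcup\cU$, divided into semisimple and unipotent ones. Each root has a multiplicity $h_m$, the dimension of a Riemann--Roch space.

\begin{theorem}[Theorem \ref{thm:roots} and Corollary \ref{cor:roots}]\label{main2}
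Suppose that $K$ is the function field of a non-uniruled variety, or that $K\subset\C(X)$ is induced by a morphism from $X$ onto a normal variety. Then
\[ \dim\Aut^0(X)=\dim\Aut^0(G/P)+\dim\Aut^0_S(F)+\sum_{m\in\cR}h_m\dim V(\lambda(m)), \]
and $\Aut^0(X)$ is reductive if and only if $\cU=\emptyset$ and $\Aut_S^0(F)$ is reductive. In the non-uniruled case the last condition always holds.
\end{theorem}

This covers all complete horospherical varieties with an open orbit, all those of complexity one over a curve of positive genus, and complete toric bundles over any normal complete base. For $X$ smooth and toroidal with an open orbit, it is \cite[Theorem~1.1]{BHK}. Without a hypothesis on $K$ this form of the criterion is false (Remark~\ref{rmk:sharp}), and Theorem~\ref{main1} must be used.

Whenever a pairing $b_m$ is nonzero, we construct a larger group that still acts horospherically. This leads to a description of Levi subgroups, and to the following extension of the conjugacy of maximal tori.

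\begin{theorem}[Theorem \ref{thm:conjugacy}]\label{main3}
Let $X$ be any normal complete variety. The maximal connected reductive subgroups of $\Aut^0(X)$ acting horospherically on $X$ form a single conjugacy class. The derived subgroup of each of them is normal in a Levi subgroup of $\Aut^0(X)$.
\end{theorem}

Finally we go beyond the identity component. When there is an open orbit, the enlargements become explicit moves on a combinatorial \emph{datum}, which records the marked Dynkin diagram and the colored fan. Applying moves as long as possible gives a \emph{saturated datum} of $X$.

\begin{theorem}[Theorem \ref{thm:full}]\label{main4}
Two complete horospherical varieties with an open orbit, possibly under different groups, are isomorphic as varieties if and only if their saturated data are isomorphic. Moreover
\[ \Aut(X)\simeq\Aut^0(X)\rtimes\Gamma, \]
where $\Gamma$ is the finite group of automorphisms of the saturated datum of $X$.
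\end{theorem}

Several ideas come from earlier work. Pushing vector fields forward to $G/P$ and applying the Borel--Weil theorem is the method of \cite{BHK}. To handle non-dominant weights we add Wahl's characterization of projective space \cite{Wahl}. Our roots attached to $G$-stable divisors correspond to the standard root subgroups of \cite{AZ} and, for tori, to the actions of fiber type of \cite{Liendo}. The geometric identifications behind the moves \eqref{eq:merge} are due to Pasquier \cite{Pasquier}, who also used the conjugacy of Levi subgroups to prove that $\Aut(X)$ is connected for his two-orbit varieties. We make no claim about spherical varieties that are not horospherical.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the facts we need on flag varieties and horospherical varieties. Theorems~\ref{main1}--\ref{main3} are proved in Section~\ref{sec:main}, and Theorem~\ref{main4} in Section~\ref{sec:app}.

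\subsection*{Notation}
Varieties are irreducible and defined over $\C$. The group $G$ is connected reductive, with a maximal torus $T$ and opposite Borel subgroups $B^\pm\supset T$. Dominance refers to $B^+$, and simple roots are numbered as in Bourbaki. We write $G'$ for the simply connected cover of $[G,G]$. Groups act on functions by $(gf)(x)=f(g^{-1}x)$, and $\Aut_G(X)$ is the group of $G$-equivariant automorphisms.

A connected algebraic group $A$ has a largest connected affine subgroup $A_\aff$. The unipotent radical $R^u(A)$ and the Levi subgroups of $A$ are by definition those of $A_\aff$, and we call $A$ \emph{reductive} if $R^u(A)$ is trivial. Levi subgroups are conjugate, and every connected reductive affine subgroup lies in one of them (\cite{Mostow}). Subgroups acting horospherically are always understood to be affine.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vector fields and group actions}
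Let $X$ be a normal complete variety. Then $\Aut^0(X)$ is an algebraic group with Lie algebra $H^0(X,T_X)$, where $T_X$ is the sheaf of derivations (\cite{MO}). By normality, a derivation of $\C(X)$ that is regular in codimension one belongs to $H^0(X,T_X)$. The next fact is standard (cf.\ \cite[\S1]{LV}).

\begin{lemma}\label{lem:integrate}
Let a connected algebraic group $J$ act on a variety birational to $X$. If the induced derivations of $\C(X)$ are regular in codimension one on $X$, then the action is regular on $X$.
\end{lemma}

\begin{proof}
Each $\xi\in\Lie(J)$ gives a global vector field on $X$. For small $\xi$, uniqueness of flows shows that the birational map $\exp(\xi)$ agrees with the time-one flow of this field near a general point, hence everywhere. Thus $J$ acts holomorphically on $X$. The action map is both rational and holomorphic on the normal variety $J\times X$, so it is a morphism.
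\end{proof}

\subsection{Twisted vector fields on flag varieties}
Let $P\supset B^-$ be a parabolic subgroup. A simple root is \emph{marked} if it is not a root of $P$. For a character $m$ of $P$, put $\cL_m=G\times^P\C_m$. Then $H^0(\cL_m)$ is $V(m)$ if $m$ is dominant, and zero otherwise. We write $d(m)=\sum_\alpha\langle m,\alpha^\vee\rangle\omega_\alpha$ for the corresponding weight of $G'$. Only marked roots contribute to this sum.

Let $\alpha$ be marked. Delete the other marked vertices from the Dynkin diagram, let $\Delta_\alpha$ be the component containing $\alpha$, and let $\beta_\alpha$ be the highest root of $\Delta_\alpha$. Unmarking $\alpha$ gives a fibration $\pi_\alpha\colon G/P\to G/P_\alpha$, whose fiber $Q_\alpha$ is the flag variety of $(\Delta_\alpha;\alpha)$.

\begin{definition}\label{def:admissible}
A marked root $\alpha$ is \emph{projective} if $Q_\alpha$ is a projective space, that is, if $(\Delta_\alpha;\alpha)$ is isomorphic to $(A_n;1)$ or $(C_n;1)$. It is \emph{isolated} if, in addition, $\Delta_\alpha$ is a component of the Dynkin diagram of $G$.

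A character $m$ of $P$ is \emph{$\alpha$-admissible} if $\alpha$ is projective, $\langle m,\alpha^\vee\rangle=-1$, and $m+\beta_\alpha$ is dominant. It is \emph{admissible} if this holds for some $\alpha$.
\end{definition}

If $m$ is $\alpha$-admissible and $\gamma\ne\alpha$ is marked, then
\begin{equation}\label{eq:ineq}
\langle m,\gamma^\vee\rangle\ge-\langle\beta_\alpha,\gamma^\vee\rangle\ge0,
\end{equation}
and the second inequality is strict exactly when $\gamma$ is adjacent to $\Delta_\alpha$. In particular, $m$ determines $\alpha$.

\begin{lemma}\label{lem:flag}
Let $m$ be a character of $P$ with $\langle m,\alpha^\vee\rangle<0$.
\begin{enumerate}
\item Every section of $T_{G/P}\otimes\cL_m$ is tangent to the fibers of $\pi_\alpha$. If there is a nonzero section, then either $\alpha$ is projective and $\langle m,\alpha^\vee\rangle=-1$, or $Q_\alpha\simeq\P^1$ and $\langle m,\alpha^\vee\rangle=-2$.
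\item Let $\alpha$ be projective and $\langle m,\alpha^\vee\rangle=-1$. Then $H^1(\cL_m)=0$. The module $H^0(T_{G/P}\otimes\cL_m)$ is zero unless $m$ is admissible, in which case it is $V(m+\beta_\alpha)$ and has dimension greater than one.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of $\pi_\alpha$ have trivial normal bundle, and $\cL_m^{-1}$ is ample on them. This gives the tangency. By \cite{Wahl}, if $\cL$ is ample on a smooth projective variety $Q$ and $H^0(T_Q\otimes\cL^{-1})\ne0$, then $(Q,\cL)$ is $(\P^r,\cO(1))$ or $(\P^1,\cO(2))$. This proves (1).

In (2), $\cL_m$ restricts to $\cO(-1)$ on the fibers, so it has no cohomology. By (1), $H^0(T_{G/P}\otimes\cL_m)$ is induced from the $P_\alpha$-module $H^0(Q_\alpha,T_{Q_\alpha}\otimes\cL_m)$. By the Euler sequence, the simple group of $\Delta_\alpha$ acts on the latter by the dual of its standard representation. The center of the Levi subgroup of $P_\alpha$ acts by $m$. On $\Delta_\alpha$, the weight $m$ restricts to $-\omega_1$, and $\beta_\alpha$ restricts to $\omega_1+\omega_n$ in type $A_n$ and to $2\omega_1$ in type $C_n$. So this $P_\alpha$-module is simple with highest weight $m+\beta_\alpha$, which is nonzero on $\Delta_\alpha$. The Borel--Weil theorem finishes the proof.
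\end{proof}

\begin{lemma}\label{lem:pairs}
Let $m$ be $\alpha$-admissible.
\begin{enumerate}
\item If $-m$ is dominant, then $d(m)=-\omega_\alpha$ and $\alpha$ is isolated.
\item If $-m$ is $\gamma$-admissible, then $d(m)=\omega_\gamma-\omega_\alpha$. Either $\alpha$ and $\gamma$ are both isolated, or they are the only marks of a component of type $(A_n;i,i+1)$, $(A_n;1,n)$ or $(D_n;n-1,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the formula in (2) follow from \eqref{eq:ineq}. In (2), these inequalities also show that no third mark is adjacent to $\Delta_\alpha\cup\Delta_\gamma$, and that
\[ \langle\beta_\alpha,\gamma^\vee\rangle\ge-1,\qquad\langle\beta_\gamma,\alpha^\vee\rangle\ge-1. \]
If $\gamma$ is not adjacent to $\Delta_\alpha$, then both marks are isolated. Otherwise $\Delta_\alpha\cup\Delta_\gamma$ is a component of the diagram. Recall that every short simple root of $C_n$, $n\geq2$, has coefficient $2$ in the highest root.

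If $\alpha$ and $\gamma$ are adjacent, the two inequalities force $\Delta_\alpha$ and $\Delta_\gamma$ to be of type $A$ and to be joined by a simple edge. This is $(A_n;i,i+1)$.

If they are not adjacent, then $\Delta_\alpha\setminus\{\alpha\}=\Delta_\gamma\setminus\{\gamma\}$ is a chain. Let $\delta$ be the neighbor of $\alpha$ in this chain. The second inequality says that $\langle\delta,\alpha^\vee\rangle=-1$ and that $\delta$ has coefficient $1$ in $\beta_\gamma$. The first fact excludes type $C_2$ for $\Delta_\alpha$. The second excludes $C_n$ with $n\ge3$, since then $\Delta_\gamma$ would also be of type $C_n$, with $\delta$ short. By symmetry, both diagrams are of type $A$. So $\alpha$ and $\gamma$ are attached to ends of the chain by simple edges, which gives $(A_n;1,n)$ or $(D_n;n-1,n)$.
\end{proof}

\subsection{Moves on marked diagrams}\label{ssec:moves}
Let $\Delta$ be a marked Dynkin diagram with a mark on every component. Let $G_\Delta\supset P_\Delta$ be the corresponding simply connected group and parabolic subgroup. Then $E_\Delta=G_\Delta/[P_\Delta,P_\Delta]$ is a principal bundle over $G_\Delta/P_\Delta$ under the torus $T_\Delta=P_\Delta/[P_\Delta,P_\Delta]$. It is open in the spectrum of
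\[ R_\Delta=\cO(E_\Delta)=\bigoplus_dH^0(\cL_d), \]
a ring generated by the modules $V_\alpha=V(\omega_\alpha)$ for marked $\alpha$. In Section~\ref{sec:app} we also allow components $(A_0;1)$. Such a component is a single mark $\alpha$ with trivial group, and it contributes to $R_\Delta$ one free variable, spanning $V_\alpha$.

A \emph{move} changes $\Delta$ into a diagram $\Delta_1$ by one of the following replacements of components. The \emph{exceptional moves} are
\begin{equation}\label{eq:exc}
\begin{gathered}
(B_n;n)\leadsto(D_{n+1};n+1)\ \ (n\ge3),\qquad (G_2;1)\leadsto(B_3;1),\\
(C_n;1)\leadsto(A_{2n-1};1)\ \ (n\ge2).
\end{gathered}
\end{equation}
They enlarge $G_\Delta$ and leave $E_\Delta$, $R_\Delta$ and the spaces $V_\alpha$ unchanged. The map $G_\Delta\to\Aut^0(G_\Delta/P_\Delta)$ is onto exactly when no exceptional move applies (\cite{DemazureRHS}). The \emph{mergers} replace two marks $\alpha,\gamma$ by one:
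\begin{equation}\label{eq:merge}
\begin{aligned}
(A_{a-1};1)\sqcup(A_{b-1};1)&\leadsto(A_{a+b-1};1),\\
(A_n;i,i+1)&\leadsto(A_{n+1};i+1)&&(1\le i<n),\\
(A_n;1,n)&\leadsto(D_{n+1};1)&&(n\ge3),\\
(D_n;n-1,n)&\leadsto(D_{n+1};n+1)&&(n\ge4).
\end{aligned}
\end{equation}
In a merger, $G_\Delta$ is the derived group of a Levi subgroup of a maximal parabolic subgroup of $G_{\Delta_1}$. The module of the new mark restricts to $V_\alpha\oplus V_\gamma$, and this induces an isomorphism $R_{\Delta_1}\simeq R_\Delta$. Indeed, the cone attached to the left side of \eqref{eq:merge} is contained in the cone over a projective space, a Grassmannian, a quadric or a spinor variety, respectively, and has the same dimension (\cite[\S\S1.2--1.3]{Pasquier}).

Consequently, in the absence of components $A_0$, the variety $E_\Delta$ is open in $E_{\Delta_1}$, and $T_{\Delta_1}$ is the kernel of $\omega_\gamma-\omega_\alpha$ in $T_\Delta$. The nilradicals of the maximal parabolic subalgebra and of its opposite act on $R_\Delta$ by derivations of degrees $\pm(\omega_\gamma-\omega_\alpha)$.

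\subsection{Horospherical varieties}\label{ssec:horo}
Let $X$ be a complete horospherical $G$-variety. It has a dense open $G$-stable subset isomorphic to $G/H\times Y$, where $H\supset R^u(B^-)$ and $G$ acts trivially on $Y$ (\cite[\S2]{Knop90}, \cite[\S7]{Timashev}). The group $P=N_G(H)$ is parabolic and $S=P/H$ is a torus. Let $M$ be the character lattice of $S$, let $N$ be its dual, and put $K=\C(X)^G=\C(Y)$.

Let $X^\circ$ be the domain of definition of $\Phi\colon X\dashrightarrow G/P$. Its complement has codimension at least two, and
\[ X^\circ=G\times^PZ,\qquad Z=\Phi^{-1}(eP). \]
This bundle is Zariski locally trivial. Hence $Z$ is a normal variety containing $S\times Y$ as an open subset, and $P$ acts on it through $S$. The action $s\cdot[g,z]=[g,sz]$ of $S$ on $X^\circ$ commutes with $G$, and it extends to $X$ by Lemma~\ref{lem:integrate}. From now on, a subscript $m$ on an $S$-module denotes a weight space.

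Since $\C=\cO(X^\circ)=\bigoplus_mH^0(\cL_m)\otimes\cO(Z)_m$, we have
\begin{equation}\label{eq:functions}
\cO(Z)_0=\C,\qquad\cO(Z)_m=0\quad\text{for dominant $m\ne0$}.
\end{equation}

The $B^+$-stable prime divisors of $X$ are of two kinds. The $G$-stable ones correspond to the $S$-stable prime divisors of $Z$. The others are the \emph{colors} $D_\alpha$, indexed by the marked roots and obtained by pulling back the Schubert divisors. Restriction to $Z$ identifies the rational $B^+$-eigenfunctions of weight $m$ with $\C(Z)_m$. It preserves orders along $G$-stable divisors, and the order of such a function along $D_\alpha$ is $\langle m,\alpha^\vee\rangle$.

\section{Main results}\label{sec:main}

\begin{setup}\label{setup}
Let $X$ be a complete horospherical $G$-variety, with the notation of \S\ref{ssec:horo}. Let $F$ be the normalization of the closure of $Z$ in $X$. Put
\[ A=\Aut^0(X),\quad\fa=\Lie(A),\quad\fu=\Lie(R^u(A)),\quad\ff=\Lie(\Aut^0(F)). \]
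Let $\bar G$ be the image of $G'$ in $A$, with Lie algebra $\bar\fg$. The objects $W_m$, $\lambda(m)$, $S_0$, $M_0$, $b_m$, $W^u_m$ and $C$ are those defined in and after \eqref{eq:W}. Thus $M_0=\{m\in M: d(m)=0\}$.
\end{setup}

\begin{theorem}\label{thm:Lie}
For $m\ne0$ we have $\fa_m\simeq V(\lambda(m))\otimes W_m$ as $G$-modules. In weight zero there is an exact sequence of Lie algebras
\[ 0\longrightarrow\ff_0\longrightarrow\fa_0\xrightarrow{\ \Phi_*\ }\Lie(\Aut^0(G/P))\longrightarrow0, \]
in which $G$ acts trivially on $\ff_0$.
\end{theorem}

\begin{proof}
We have $\fa=H^0(X^\circ,T_X)$. Put $\Theta=H^0(Z,T_Z)$. Since $X^\circ\to G/P$ is locally trivial, its relative tangent sequence stays exact after pushing forward. The part of weight $m$ is
\[ 0\to\cL_m\otimes\Theta_m\to(\Phi_*T_{X^\circ})_m\to T_{G/P}\otimes\cL_m\otimes\cO(Z)_m\to0. \]
Taking cohomology gives the exact sequence
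\begin{equation}\label{eq:les}
\begin{split}
0\to H^0(\cL_m)\otimes\Theta_m\to\fa_m&\to H^0(T_{G/P}\otimes\cL_m)\otimes\cO(Z)_m\\
&\to H^1(\cL_m)\otimes\Theta_m.
\end{split}
\end{equation}

Suppose that $m$ is dominant. By \eqref{eq:functions} and the vanishing of $H^1(\cO_{G/P})$, the statement holds with $\Theta_m$ in place of $\ff_m$. Clearly $\ff_m\subset\Theta_m$. Conversely, let $\theta\in\Theta_m$, and choose $v\in H^0(\cL_m)$ with value $1$ at $eP$. The global vector field $v\otimes\theta$ is tangent to $Z$, where it induces $\theta$. So it is tangent to the closure of $Z$. Derivations lift to normalizations in characteristic zero (\cite{Seidenberg}), hence $\theta\in\ff_m$.

Now suppose that $\langle m,\alpha^\vee\rangle<0$ for some $\alpha$. Then $H^0(\cL_m)=0$. The statement follows from \eqref{eq:les} and Lemma~\ref{lem:flag}, once we show that $\fa_m=0$ when $Q_\alpha\simeq\P^1$ and $\langle m,\alpha^\vee\rangle=-2$.

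In that case, let $\xi\in\fa_m$ be nonzero. By Lemma~\ref{lem:flag}, it is tangent to $X_\alpha=\Phi^{-1}(Q_\alpha)$. After translating by $G$, we may assume that $\xi|_{X_\alpha}\neq0$. The analogue of \eqref{eq:les} for $X_\alpha\to\P^1$ embeds the vector fields of weight $m$ on $X_\alpha$ into $H^0(T_{\P^1}(-2))\otimes\cO(Z)_m$. The group $\SL_2$ of the root $\alpha$ acts trivially on this space. So $\xi|_{X_\alpha}$ is $\SL_2$-invariant, and at a general point $z\in Z$ it has the form
\[ \xi(z)=c\,e_\alpha(z)+w,\qquad c\ne0,\quad w\in T_zZ. \]
Here $(e_\alpha,h_\alpha,e_{-\alpha})$ is a standard triple. The element $\exp(te_{-\alpha})$ fixes $Z$ pointwise, so it sends $\xi(z)$ to $\xi(z)-ct\,h_\alpha(z)$. Invariance forces $h_\alpha(z)=0$. But $S$ acts freely at $z$, and $\alpha^\vee$ has nontrivial image in $S$ because $\langle m,\alpha^\vee\rangle\ne0$. This is a contradiction.
\end{proof}

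\begin{corollary}\label{cor:centralizer}
We have $C\simeq\Aut^0_{G'}(X)$. Under this identification,
\[ \Lie(C)=\fa^{G'}=\bigoplus_{m\in M_0}\ff_m,\qquad\Lie(R^u(C))=\fu^{G'}. \]
\end{corollary}

\begin{proof}
There is no nonzero $G'$-invariant vector field on $G/P$, and $V(\lambda(m))$ is a nontrivial $G'$-module for $m\notin M_0$. So Theorem~\ref{thm:Lie} gives the formula for $\fa^{G'}$. Let $P'$ be the preimage of $P$ in $G'$, which acts on $F$ through $S_0$. The group $C$ acts faithfully on $G'\times^{P'}F\supset X^\circ$, hence on $X$ by Lemma~\ref{lem:integrate}. Its Lie algebra is $\fa^{G'}$, which proves the isomorphism.

If $L\supset\bar G$ is a Levi subgroup of $A$, then the centralizer of $\bar G$ in $A_\aff$ is $R^u(A)^{G'}\rtimes Z_L(\bar G)$. The second factor is reductive, and the last equality follows.
\end{proof}

\subsection{Structure theorem}
We first explain how to enlarge the acting group.

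\begin{lemma}\label{lem:enlarge}
In each of the following cases, $\bar G$ is strictly contained in a connected semisimple subgroup $G_1\subset A$ acting horospherically on $X$.
\begin{enumerate}
\item The map $G\to\Aut^0(G/P)$ is not onto.
\item $b_m\ne0$ for some dominant $m\notin M_0$.
\item For some $m$, both $m$ and $-m$ are admissible and both $W_m$ and $W_{-m}$ are nonzero.
\end{enumerate}
In case (3), moreover, $\dim W_{\pm m}=1$, the pairing $b_m$ is perfect, and $\Lie(G_1)\cap\fa_m\neq0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the marked diagram of $G/P$, with the unmarked components omitted (they act trivially on $X$). Then $X^\circ=(E_\Delta\times Z)/T_\Delta$. In each case we find a diagram $\Delta_1$ with $G_\Delta\subsetneq G_{\Delta_1}$, and a $G_\Delta$-equivariant open embedding
\[ X^\circ\subset(E_{\Delta_1}\times Z_1)/T_{\Delta_1}. \]
The group $G_{\Delta_1}$ acts on the right side horospherically and with finite kernel. By Lemma~\ref{lem:integrate} it acts on $X$, and we take its image for $G_1$.

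(1) Apply an exceptional move and put $Z_1=Z$.

(2) By Lemma~\ref{lem:pairs}, $d(m)=\omega_\alpha$ with $\alpha$ isolated. The corresponding factor of $E_\Delta$ is $\C^n\setminus\{0\}$ for some $n\ge2$. Choose $\theta\in W_m$ and $f\in W_{-m}$ with $\theta(f)=1$, and $v\in H^0(\cL_m)$ with value $1$ at $eP$.

The field $v\otimes\theta$ has nonzero $S$-weight, so it is a nilpotent element of $\Lie(A_\aff)$ and generates a $\G_a$-action. The map $\Phi$ is invariant under this action, which therefore preserves $X^\circ$ and $Z$. On $Z$ we have $f(t\cdot z)=f(z)+t$. Hence the action gives an $S$-equivariant isomorphism $Z\simeq\C\times Z_1$, where $Z_1=f^{-1}(0)$.

Since $f$ has weight $-m$, the torus $T_\Delta$ scales this factor $\C$ and the factor $\C^n\setminus\{0\}$ by the same character. The inclusion $(\C^n\setminus\{0\})\times\C\subset\C^{n+1}\setminus\{0\}$ gives the embedding, with $\Delta_\alpha$ replaced by $(A_n;1)$.

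(3) The product of nonzero elements of $W_m$ and $W_{-m}$ is a nonzero constant by \eqref{eq:functions}. So $W_{\pm m}=\C f^{\pm1}$ for a unit $f$, and $b_m$ is perfect. By Lemma~\ref{lem:pairs}, $d(m)=\omega_\gamma-\omega_\alpha$, and $\alpha$ and $\gamma$ can be merged, after an exceptional move on any of them that is isolated of type $C$. Let $\Delta_1$ be the result, and put $Z_1=f^{-1}(1)$.

As $\langle m,\gamma^\vee\rangle=1$, the cocharacter $\gamma^\vee$ gives decompositions $Z\simeq\C^\times\times Z_1$ and $T_\Delta\simeq\C^\times\times T_{\Delta_1}$. Therefore $X^\circ=(E_\Delta\times Z_1)/T_{\Delta_1}$, and the inclusion $E_\Delta\subset E_{\Delta_1}$ gives the embedding.

Finally, take a nonzero $\delta\in\Lie(G_{\Delta_1})$ acting on $R_\Delta$ with degree $d(m)$. The field $f\delta$ on $E_\Delta\times Z$ is $T_\Delta$-invariant, has $S$-weight $m$, and restricts to $\delta$ on $E_\Delta\times Z_1$. So $\delta$ acts on $X$ as an element of $\fa_m$.
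\end{proof}

\begin{theorem}\label{thm:radical}
We have
\[ \fu=\Lie(R^u(C))\oplus\bigoplus_{m\notin M_0}V(\lambda(m))\otimes W_m^u. \]
In particular, $A$ is reductive if and only if $C$ is reductive and $b_m$ is perfect for every $m\notin M_0$.
\end{theorem}

\begin{proof}
The ideal $\fu$ is stable under $G\times S$. Its part $\fu_0$ is a nilpotent ideal of $\fa_0$, so it maps to zero in the semisimple algebra $\Lie(\Aut^0(G/P))$. By Corollary~\ref{cor:centralizer}, it follows that
\[ \bigoplus_{m\in M_0}\fu_m=\fu^{G'}=\Lie(R^u(C)). \]

Let $\kappa$ be the trace form of a faithful representation of $A_\aff$. It is invariant, and its kernel is $\fu$. For $m\ne0$ we have $\fa_m\subset\Lie(A_\aff)$, since $A/A_\aff$ is commutative. Therefore
\begin{equation}\label{eq:kernel}
\fu_m=\{\xi\in\fa_m:\kappa(\xi,\fa_{-m})=0\}.
\end{equation}

Fix $m\notin M_0$. The module $\fu_m$ is a sum of submodules $\fn=V(\lambda(m))\otimes w$ with $w\in W_m$. We claim that
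\begin{equation}\label{eq:test}
\fn\subset\fu\quad\Longleftrightarrow\quad\Phi_*[\fn,\fa_{-m}]=0.
\end{equation}
If $\fn\subset\fu$, then $[\fn,\fa_{-m}]\subset\fu_0\subset\ker\Phi_*$. Conversely, suppose that $[\fn,\fa_{-m}]\subset\ff_0$. This subspace then commutes with $\bar\fg=[\bar\fg,\bar\fg]$, so it is orthogonal to $\bar\fg$. Since $\fn=[\bar\fg,\fn]$, we get
\[ \kappa(\fn,\fa_{-m})=\kappa(\bar\fg,[\fn,\fa_{-m}])=0, \]
and \eqref{eq:kernel} proves the claim.

It remains to show that $\fu_m=V(\lambda(m))\otimes W^u_m$. This is clear from \eqref{eq:kernel} if $W_m$ or $W_{-m}$ is zero, so assume that neither is.

Suppose that $m$ is dominant and $-m$ is admissible. Take $\eta=v\otimes\theta\in\fa_m$, and let $\xi\in\fa_{-m}$ correspond under \eqref{eq:les} to $\tau\otimes f$, with $\tau\in H^0(T_{G/P}\otimes\cL_{-m})$. For a local function $\varphi$ on $G/P$ we have $\eta(\varphi)=0$ and $\xi(\varphi)=\tau(\varphi)\otimes f$. Hence
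\[ \Phi_*[\eta,\xi]=\theta(f)\,v\tau. \]
The field $v\tau$ is nonzero whenever $v$ and $\tau$ are. So \eqref{eq:test} gives the result for both $m$ and $-m$.

Finally, suppose that $m$ and $-m$ are both admissible. By Lemma~\ref{lem:enlarge}, $W^u_m=0$, and the simple module $\fa_m$ has nonzero intersection with a semisimple subalgebra of $\fa$. Thus $\fa_m\not\subset\fu$, and so $\fu_m=0$.
\end{proof}

\begin{example}
Let $\SL_2$ act on the first two coordinates of $X=\P(1,1,1,2)$. The complexity is one, $Z=\C^2$ has coordinates $z,y$ of weights $-\omega,-2\omega$, and $F=\P(1,1,2)$. The nonzero spaces $W_m$ are
\[ W_{-\omega}=\langle z\rangle,\quad W_0=\langle z\partial_z,y\partial_y,z^2\partial_y\rangle,\quad W_\omega=\langle\partial_z,z\partial_y\rangle,\quad W_{2\omega}=\langle\partial_y\rangle. \]
Hence $\dim A=3+2+3+4+3=15$. The kernel $W_\omega^u=\langle z\partial_y\rangle$ is a proper nonzero subspace, and $\dim R^u(A)=1+2+3=6$. Both numbers agree with the toric computation.
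\end{example}

\subsection{Levi subgroups and conjugacy}

\begin{corollary}\label{cor:Levi}
Repeated application of Lemma~\ref{lem:enlarge} leads to a horospherical action for which none of its three cases occurs. For such an action, a Levi subgroup of $A$ is the product of $\bar G$ and a Levi subgroup of $C$, and $\bar G$ is normal in it.
\end{corollary}

\begin{proof}
The process stops because the dimension of $\bar G$ increases. At the end all the pairings $b_m$ vanish, so $\fa_m\subset\fu$ for $m\notin M_0$. Let $L$ be a Levi subgroup containing $\bar GS$. Since $G\to\Aut^0(G/P)$ is onto,
\[ \Lie(L)\subset\bigoplus_{m\in M_0}\fa_m=\bar\fg\oplus\Lie(C). \]
Hence $L=\bar G\cdot Z_L(\bar G)^0$. The second factor is a Levi subgroup of $C$, by the proof of Corollary~\ref{cor:centralizer}.
\end{proof}

\begin{theorem}\label{thm:conjugacy}
Let $X$ be any normal complete variety, and let $L$ be a Levi subgroup of $A=\Aut^0(X)$, with a maximal torus $T_L$. Let $L^h$ be the product of the simple factors of $L$ that act horospherically on $X$. Among the connected subgroups of $A$ acting horospherically,
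\begin{enumerate}
\item the maximal semisimple ones are the conjugates of $L^h$;
\item the maximal reductive ones are the conjugates of $L^hT_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
The maximal unipotent subgroups of a reductive group are the products of maximal unipotent subgroups of its simple factors. So the group acts horospherically if and only if each simple factor does. In particular, $L^h$ and $L^hT_L$ act horospherically.

Let $G$ be a maximal connected semisimple subgroup acting horospherically. No case of Lemma~\ref{lem:enlarge} can occur, so $G$ is normal in a Levi subgroup $L_1$ by Corollary~\ref{cor:Levi}. Then $G\subset L_1^h$, and equality holds by maximality. Levi subgroups are conjugate in $A_\aff$, which proves (1).

Now let $G$ be connected reductive and act horospherically. After conjugation, $G$ lies in $L$ and its connected center lies in $T_L$. By (1), $[G,G]$ lies in an $A_\aff$-conjugate of $L^h$, hence in the normal subgroup $R^u(A)L^h$. That subgroup meets $L$ in $L^h$. So $G\subset L^hT_L$, which proves (2).
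\end{proof}

Thus isomorphic normal complete varieties are equivariantly isomorphic for their maximal horospherical groups. We also obtain information on the group of components $\pi_0$ in any complexity.

\begin{corollary}
Let $G=L^h$, and let $\Delta$ be the marked diagram of its action on $X$. There is an exact sequence
\[ 1\to\pi_0(\Aut_G(X))\to\pi_0(\Aut(X))\to\Aut(\Delta). \]
\end{corollary}

\begin{proof}
Let $\cN$ be the normalizer of $G$ in $\Aut(X)$. Theorem~\ref{thm:conjugacy} gives $\Aut(X)=A\cN$. By Rosenlicht's decomposition (see \cite{BSU}), $A=Z(A)^0R^u(A)L$. An element of $R^u(A)$ that normalizes $G$ centralizes it, and $R^u(A)^G$ is connected. Hence $\cN\cap A=GC$. The kernel of $\cN\to\Aut(\Delta)$ is $G\cdot\Aut_G(X)$. Finally, $G\cap\Aut_G(X)$ is the center of $G$, which acts through $S\subset C$.
\end{proof}

\subsection{Demazure roots}
We return to Setup~\ref{setup}. Let $\cD$ consist of the colors and of the $G$-stable prime divisors whose valuation is trivial on $K$. For $D\in\cD$, the order along $D$ of a $B^+$-eigenfunction depends only on its weight $m$. We write it as $\langle m,\rho_D\rangle$, with $\rho_D\in N$.

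\begin{definition}\label{def:roots}
An element $m\in M$ is a \emph{root} of $X$ if there is $D\in\cD$ such that:
\begin{enumerate}
\item $\langle m,\rho_D\rangle=-1$;
\item the space $\cH_m$ of $B^+$-eigenvectors of weight $m$ in $H^0(X,\cO_X(D))\subset\C(X)$ is nonzero;
\item if $D$ is a color $D_\alpha$, then $m$ is $\alpha$-admissible.
\end{enumerate}
Put $h_m=\dim\cH_m$. Let $\cR$ be the set of roots, $\cS=\cR\cap(-\cR)$ and $\cU=\cR\setminus\cS$.
\end{definition}

The divisor $D$ is determined by $m$, being the only element of $\cD$ with $\langle m,\rho_D\rangle<0$. If $D$ is $G$-stable, then $m$ is dominant. When $X$ has an open orbit, condition (2) says that $\langle m,\rho_{D'}\rangle\ge0$ for all $D'\ne D$, and then $h_m=1$.

For $n\in N$, let $\partial_n$ be the $K$-linear derivation of $\C(Z)$ that multiplies $\C(Z)_m$ by $\langle m,n\rangle$. These derivations span $\Lie(S)$.

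\begin{lemma}\label{lem:vertical}
Let $m$ be dominant. The vector fields of weight $m$ on $Z$ that annihilate $K$ form the space $\Lie(S)$ if $m=0$, the space $\cH_m\partial_{\rho_D}$ if $m$ is a root with divisor $D$, and the zero space otherwise.
\end{lemma}

\begin{proof}
Given a basis $(n_i)$ of $N$, any $K$-linear derivation of weight $m$ can be written $\theta=\sum f_i\partial_{n_i}$ with $f_i\in\C(Z)_m$. Poles can occur only along $S$-stable prime divisors $D$ of $Z$.

Suppose that $\ord_D$ is nontrivial on $K$. For each $m'\in M$ there are $k>0$ and $g\in\C(Z)_{km'}$ with $\ord_D(g)=0$. Since $\theta(g)/g=k\sum\langle m',n_i\rangle f_i$, the field $\theta$ is regular along $D$ if and only if all the $f_i$ are.

Suppose that $\ord_D$ is trivial on $K$. An $S$-invariant valuation of a sum of eigenfunctions of distinct weights is the minimum of the valuations of the terms. So $\rho_D$ is primitive and determines $D$. Take $n_1=\rho_D$, and eigenfunctions $g_i$ whose weights form the dual basis. The local ring of $D$ is the localization of $K[g_1,g_2,\dots]$ at $(g_1)$, and $\partial_{n_i}=g_i\,\partial/\partial g_i$. So $\theta$ is regular along $D$ if and only if $\ord_D(f_1)\ge-1$ and $\ord_D(f_i)\ge0$ for $i>1$. Each nonzero $f_i$ has order $\langle m,\rho_D\rangle$.

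Now let $\theta\ne0$ be regular. If $\langle m,\rho_D\rangle\ge0$ for all $D\in\cD$, then all $f_i$ lie in $\cO(Z)_m$. By \eqref{eq:functions}, $m=0$ and $\theta\in\Lie(S)$. Otherwise, each $D$ with $\langle m,\rho_D\rangle<0$ satisfies $\langle m,\rho_D\rangle=-1$ and $\theta=f\partial_{\rho_D}$. These conditions determine $\rho_D$, so there is only one such $D$, and $f\in\cH_m$. The converse follows from the same local criteria.
\end{proof}

\begin{theorem}\label{thm:roots}
Suppose that $K$ is stable under $A_\aff$. Then
\[ \fa=\fa_0\oplus\bigoplus_{m\in\cR}V(\lambda(m))\otimes\cH_m,\qquad\fu=\Lie(R^u(\Aut^0_S(F)))\oplus\bigoplus_{m\in\cU}\fa_m. \]
If $m\in\cS$, and $D,D'$ are the divisors of $m,-m$, then $\cH_m=\C f$ with $\dv(f)=D'-D$.
\end{theorem}

\begin{proof}
For $m\neq0$, an element of $\fa_m$ maps $K$ into $K\cap\C(X)_m=0$. So Lemma~\ref{lem:vertical} computes $W_m$ for dominant $m\ne0$. For admissible $m$, the inequalities \eqref{eq:ineq} identify $\cO(Z)_m$ with $\cH_m$. The first formula now follows from Theorem~\ref{thm:Lie}.

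We have $\fu_0=\Lie(R^u(C))^S$. This is $\Lie(R^u(\Aut^0_S(F)))$, by the argument on centralizers in Corollary~\ref{cor:centralizer}. If $m\in\cU$, then $\fa_{-m}=0$, so $\fa_m\subset\fu$ by \eqref{eq:kernel}.

Let $m\in\cS$, and take nonzero $f\in\cH_m$ and $f'\in\cH_{-m}$. The product $ff'\in K$ has order zero along $D$ and $D'$ and no other poles, so it is constant. This proves the last assertion, and shows that $\fa_m$ is simple. If $D$ is $G$-stable, then $f\partial_{\rho_D}(f^{-1})=1$, and likewise for $D'$. So $b_m$ is perfect as soon as one of $D,D'$ is a color, and then $\fu_m=0$ by Theorem~\ref{thm:radical}. If neither is a color, then $m\in M_0$ and
\[ [f\partial_{\rho_D},f^{-1}\partial_{\rho_{D'}}]=\partial_{\rho_{D'}}-\partial_{\rho_D}. \]
This nonzero element of $\Lie(S)$ does not lie in the ideal $\fu$, so again $\fu_m=0$.
\end{proof}

\begin{corollary}\label{cor:roots}
The conclusions of Theorem~\ref{thm:roots} hold if $K\subset\C(X)$ is induced by a morphism from $X$ onto a normal variety. They also hold if $Y$ is not uniruled, and in that case $A$ is reductive if and only if $\cU=\emptyset$.
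\end{corollary}

\begin{proof}
In the first case the morphism has connected fibers, because $K$ is algebraically closed in $\C(X)$. By Blanchard's lemma \cite[Proposition~4.2.1]{BSU}, the action of $A$ descends to the target, so $K$ is stable.

In the second case, every subgroup $\G_a$ or $\C^\times$ of $A$ acts trivially on $K$. Otherwise its general orbits would map to rational curves covering a dense subset of $Y$. Hence $A_\aff$ acts trivially on $K$. Lemma~\ref{lem:vertical} with $m=0$ then gives $\Aut^0_S(F)_\aff=S$.
\end{proof}

\begin{example}
Let $Y$ be any normal complete variety and $p\colon E\to Y$ a principal $S$-bundle, with $p_*\cO_E=\bigoplus\cL_m$. Let $X=E\times^SF_0$, with $F_0$ a complete toric variety, and take $G=S$. The roots of $X$ are the Demazure roots $m$ of $F_0$ with $H^0(Y,\cL_m)\ne0$, and $h_m=h^0(Y,\cL_m)$. Let $J\subset\Aut^0(Y)$ be the connected stabilizer of the classes of all the $\cL_m$. Then $\Aut^0_S(X)$ is an extension of $J$ by $S$.

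So $\Aut^0(X)$ is reductive if and only if $J$ is reductive and, for each Demazure root $m$ with $H^0(Y,\cL_m)\ne0$, the bundle $\cL_m$ is trivial and $-m$ is a Demazure root.
\end{example}

\begin{remark}\label{rmk:sharp}
The hypothesis of Theorem~\ref{thm:roots} cannot be dropped. Let $X$ be the blow-up of $\P^2$ at a point, and let $G=S$ be a general one-dimensional subtorus of its torus. Then $\cD=\emptyset$ and $\Aut^0_S(X)$ is a torus, but $\Aut^0(X)$ is not reductive.

Nor can the group $C$ be removed from Theorem~\ref{main1}. When $G$ is a torus we have $C=\Aut^0(X)$, and every connected algebraic group is the connected automorphism group of a smooth projective variety (\cite{Brion14}).
\end{remark}

\section{Application: the full automorphism group and the isomorphism problem}\label{sec:app}

In this section $X$ is a complete horospherical $G$-variety with an open orbit. Then $A$ is affine, and $\cD$ is the finite set of all $B^+$-stable prime divisors. Taking divisors of eigenfunctions embeds $M$ in $\Z^\cD$, with quotient $\Cl(X)$.

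\begin{definition}
The \emph{datum} of the $G$-variety $X$ is the triple $(\Delta,M,\cJ)$ defined as follows.
\begin{itemize}
\item $\Delta$ is the marked diagram of $G/P$ without its unmarked components, together with one component $(A_0;1)$ for each $G$-stable prime divisor. Its set of marks is thus $\cD$.
\item $M$ is regarded as a subgroup of $\Z^\cD$.
\item $\cJ$ is the collection of the sets $J_x=\{D\in\cD:Gx\not\subset D\}$, for $x\in X$.
\end{itemize}
An \emph{isomorphism} of data is an isomorphism of marked diagrams that respects $M$ and $\cJ$.

A \emph{move} on the datum is either an exceptional move \eqref{eq:exc}, or a merger \eqref{eq:merge} of two marks $D,D'$ with $D-D'\in M$. It gives a surjection $\cD\to\cD_1$ onto the new set of marks, and we replace $M$ and the members of $\cJ$ by their images. A datum is \emph{saturated} if it admits no move.
\end{definition}

Each move lowers the number of marks or the number of exceptional components, and raises neither. So every sequence of moves terminates.

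The datum determines $X$. Indeed, $M$ determines $S$, and the projection of $M$ to the coordinates indexed by colors determines the homomorphism $P_\Delta\to S$. The open orbit of $G_\Delta\times S$ is $G_\Delta\times^{P_\Delta}S$. For $J\in\cJ$, take the cone spanned by the $\rho_D$ with $D\notin J$, together with the colors not in $J$. These colored cones form the colored fan, which determines the embedding (\cite{LV,Knop91}). Once pinnings and base points are fixed, an isomorphism of data therefore induces an isomorphism of varieties, compatibly with composition.

\begin{lemma}\label{lem:move}
A datum obtained from that of $X$ by a move is the datum of another horospherical action on $X$ with an open orbit.
\end{lemma}

\begin{proof}
The Cox ring of $X$ is the polynomial ring over the Cox ring of $G/P$ in the canonical sections of the $G$-stable prime divisors (\cite[Theorem~4.3.2]{Brion07}, \cite[Theorem~3.8]{Gagliardi}). In other words it is $R_\Delta$, graded through $\Z^\cD\to\Cl(X)$, and the canonical section of $D$ is a highest weight vector of $V_D$.

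Let $(\Delta_1,M_1,\cJ_1)$ be the new datum. By \S\ref{ssec:moves}, $R_\Delta\simeq R_{\Delta_1}$. Merged divisors are linearly equivalent, so the grading factors through $\Z^{\cD_1}$, and $\Cl(X)=\Z^{\cD_1}/M_1$. The group $G_1=G_{\Delta_1}\times(\C^\times)^{\cD_1}$ acts on the Cox ring preserving degrees. On its spectrum, $G_1$ has an open orbit whose stabilizer contains a maximal unipotent subgroup.

For a normal complete variety with finitely generated Cox ring, a connected algebraic group of graded automorphisms of that ring preserves the characteristic space and acts on the variety (\cite[Theorem~2.1]{AHHL}). So $G_1$ acts on $X$, horospherically and with an open orbit.

The eigenvectors of a Borel subgroup of $G_1$ in $R_{\Delta_1}$ are the monomials in the highest weight vectors of the $V_D$, $D\in\cD_1$. Hence these vectors define the Borel-stable prime divisors. Such a divisor is $G_1$-stable if its mark has type $A_0$, and otherwise it is the color of the corresponding simple root. So the diagram and the lattice of the new action are $\Delta_1$ and $M_1$.

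Finally, $D\notin J_x$ means that $x$ lies on every translate of $D$. The sections of a given divisor class whose divisor contains $x$ form, together with zero, a linear subspace. (It is the whole space if the class is not Cartier at $x$.) So $D\notin J_x$ if and only if $x$ is a base point of $V_D$. The base locus of $V_D\oplus V_{D'}$ is the intersection of the two base loci. Hence the new set $J_x$ is the image of the old one.
\end{proof}

\begin{theorem}\label{thm:full}
Let $(\Delta,M,\cJ)$ be a saturated datum obtained by moves from the datum of $X$. Let $S$ be the torus with character lattice $M$, and let $\Gamma$ be the automorphism group of this datum.
\begin{enumerate}
\item The image $L$ of $G_\Delta\times S$ is a Levi subgroup of $\Aut^0(X)$.
\item Up to isomorphism, $(\Delta,M,\cJ)$ depends only on the variety $X$, and it determines $X$.
\item $\Aut(X)\simeq\Aut^0(X)\rtimes\Gamma$.
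\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:move}, we may assume that the datum of the $G$-action is itself saturated.

(1) Suppose that $m\in\cS$, and let $D,D'$ be the divisors of $m,-m$. Then $D'-D\in M$ by Theorem~\ref{thm:roots}. No exceptional move applies, so all isolated roots are of type $A$. By Lemma~\ref{lem:pairs}, the marks $D,D'$ then form the left side of a merger, contrary to saturation. So $\cS=\emptyset$.

Since $F$ is toric, $\ff_0=\Lie(S)$, and Theorem~\ref{thm:roots} gives $\fu=\bigoplus_{m\ne0}\fa_m$. As $G\to\Aut^0(G/P)$ is onto, we also have $\fa_0=\Lie(L)$. This proves (1).

(2) By (1), the saturated datum is the datum of the action of a Levi subgroup of $\Aut^0(X)$. Levi subgroups are conjugate, and so are their Borel subgroups. Hence the datum depends only on $X$. We saw above that it determines $X$.

(3) Let $\cN$ be the group of automorphisms of $X$ that normalize $L$ and preserve the pinning of $[L,L]$. By conjugacy of Levi subgroups and of pinnings, $\Aut(X)=A\cN$. Each element of $\cN$ induces an automorphism of the datum. The resulting homomorphism $\cN\to\Gamma$ has a section, given by the construction preceding Lemma~\ref{lem:move}.

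An element $\varphi$ of its kernel centralizes $[L,L]$. It fixes every $D\in\cD$, so it acts trivially on $M$ and centralizes $S$, the connected center of $L$. Thus $\varphi$ is $L$-equivariant. The $L$-equivariant automorphisms of the open orbit $G_\Delta\times^{P_\Delta}S$ are the elements of $S$. Hence $\cN=S\rtimes\Gamma$.

An element of $R^u(A)$ that normalizes $L$ centralizes $S$, so it is trivial because $\fu_0=0$. Therefore $\cN\cap A\subset L$. An element of $L$ that preserves the pinning is central, hence $L$-equivariant, hence in $S$. So $\cN\cap A=S$, and $\Aut(X)=A\rtimes\Gamma$.
\end{proof}

For a toric variety all marks have type $A_0$. Saturation merges each class of $k$ linearly equivalent invariant prime divisors into a component $(A_{k-1};1)$, and we recover the description in \cite{Demazure,Cox}. We close with a family whose connected automorphism groups are studied in \cite{BHK}.

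\begin{example}
Let $X=\P(\cO\oplus\cO(a))$ over $(\P^1)^n$, with $a\in\Z^n$. The diagram has $n$ components $(A_1;1)$ and two components $(A_0;1)$, with marks $D_\pm$. For a suitable order of $D_\pm$,
\[ M=\Z\,(a_1,\dots,a_n,1,-1),\qquad\cJ=\{\cD,\ \cD\setminus\{D_+\},\ \cD\setminus\{D_-\}\}. \]
If $a\ne0$, the datum is saturated, and
\[ \Gamma=\{(\sigma,\varepsilon)\in\mathfrak S_n\times\{\pm1\}:\sigma(a)=\varepsilon a\}. \]
If $a=0$, then $D_+$ and $D_-$ merge into a new component $(A_1;1)$, and $\Gamma=\mathfrak S_{n+1}$. Two of these varieties are isomorphic exactly when their vectors $a$ agree up to a permutation and a global sign.
\end{example}

\end{document}
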